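\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
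\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\title{Integral points in Hecke orbits relative to a point\\ without complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ and $j_0$ be algebraic $j$--invariants without complex multiplication, one of them rational, and let $S$ be a finite set of primes. Among the $j$ that are isogenous to $j_0$ with degree in a given geometric progression, we show that only finitely many make $j-\alpha$ an $S$--unit. We deduce this from a result on reductions: for every large $n$, the two elliptic curves are related by a cyclic isogeny of degree $M^n$ modulo some prime outside $S$. The proof uses Skolem's method at a supersingular prime in place of linear forms in elliptic logarithms.
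\end{abstract}

\section{Introduction}

A \emph{place} $v$ is an absolute value on $\Qb$ extending the usual or a $p$--adic absolute value of $\Q$. We write $\Q_v\subset\C_v$ for the completions of $\Q$ and $\Qb$. Let $S$ be a finite set of primes. A place is \emph{outside $S$} if it is $p$--adic for some $p\notin S$, and $x\in\Qb$ is an \emph{$S$--unit} if $|x|_v=1$ at all such places.

Elliptic curves and isogenies are taken over $\Qb$ unless we say otherwise. If $E$ has good reduction at a $p$--adic place $v$, then $E_v$ is its reduction over $\bar{\mathbb F}_p$. Two elliptic curves, or their $j$--invariants, are \emph{$N$--isogenous} if they are related by a cyclic isogeny of degree $N$. The corresponding modular polynomial is $\Phi_N$. We denote the absolute logarithmic height by $h$. If $j_0$ is fixed and has no complex multiplication (CM), then all $j$ that are $N$--isogenous to $j_0$ satisfy
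\begin{equation}\label{eq:height}
	\log N\ll h(j)\ll\log N
\end{equation}
for large $N$; see \cite{SU} and \cite[Corollary 3.5]{SchIso}.

Ih's conjectures predict that few special points are integral with respect to a given point; for torsion points see \cite{BIR}. On the modular curve, Habegger \cite{Hab} showed that $j-\alpha$ is a unit for only finitely many singular moduli $j$. Effective versions are in \cite{BHK,Li,SchCM}. Herrero, Menares and Rivera-Letelier \cite{HMR} treated $S$--units when $\alpha$ is itself a singular modulus.

Schmid \cite{SchIso} replaced the singular moduli by the isogeny class of a curve without CM. He proved that $j-\alpha$ is a unit for only finitely many $j$ in this class, provided that $\alpha$ has CM. One expects the same for all $\alpha$ and for $S$--units. The difficulty is that a single conjugate of $j$ might be so close to $\alpha$ that it accounts for the whole height of $j$. If $\alpha$ has CM, this distance is essentially a linear form in elliptic logarithms. If not, it is a bilinear form in the periods of two elliptic curves, to which the theory of linear forms does not apply. The same obstacle appears in Charles's proof \cite{Cha} that two elliptic curves have isogenous reductions at infinitely many places. He avoids it by discarding a thin set of degrees, so his method does not give finiteness.

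We prove finiteness in the case where neither $\alpha$ nor $j_0$ has CM, for all $S$, along geometric progressions of degrees.

\begin{theorem}\label{thm:units}
	Let $\alpha,j_0\in\Qb$ be $j$--invariants without CM, at least one of them isogenous to a rational $j$--invariant. Let $S$ be a finite set of primes, and let $N_0\ge1$ and $M\ge2$ be integers. Among the $j$ that are $N_0M^k$--isogenous to $j_0$ for some $k\ge0$, only finitely many make $j-\alpha$ an $S$--unit.
\end{theorem}

For example, if $\ell$ is a prime and $j_0\in\Qb$ has no CM, then the $\ell$--isogeny tree of $j_0$ contains only finitely many $j$ for which $j-1$ is an $S$--unit. The theorem follows from a statement about reductions. From now on $M\ge 2$ is fixed, $L$ is the product of its prime divisors, and $\omega$ is their number.

\begin{theorem}\label{thm:red}
	Let $E$ and $E'$ be elliptic curves without CM, with $E'$ isogenous to a curve over $\Q$. Let $C\subset E$ and $C'\subset E'$ be subgroups of order $L$, and let $S$ be a finite set of primes. For every sufficiently large $n$ there are a place $v$ outside $S$, of good reduction for both curves, and an isogeny $\psi\colon E_v\to E'_v$ of degree $M^n$ with $\psi(C)=C'$.
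\end{theorem}

We may assume that $S$ contains the prime divisors of $M$. Then $\psi$ is cyclic, since it is injective on $C$.

\begin{cor}
	If $\alpha,j_0\in\Q$ have no CM, then the greatest prime factor of the numerator of $\Phi_{M^n}(\alpha,j_0)$ tends to infinity with $n$.
\end{cor}

We do not obtain finiteness for the whole isogeny class, and unlike Schmid's results ours are not effective.

The proof never bounds the distance from an individual $j$ to $\alpha$ beyond Liouville's inequality. Section \ref{sec:local} shows, in the spirit of \cite{Cha}, that very good approximations occur for few exponents. In Section \ref{sec:curve} we pass to a modular curve of high level. There we construct algebraic numbers $u_k$ which lie in a fixed group of small rank whenever the corresponding exponent violates Theorem \ref{thm:red}. In Section \ref{sec:interpolation} we show that $\log u_k$ is piecewise a $q$--adic analytic function of $k$ if $q$ is a supersingular prime of $E'$. Such primes exist by Elkies \cite{Elk}, which is the main reason for our rationality hypothesis. This step is related to the interpolation of iterates by Bell and Poonen \cite{Bel,Poo} and to Pan's work \cite{Pan} on analytic Hecke actions. In Section \ref{sec:finite} the method of Skolem and Chabauty \cite{Chab} turns infinitely many bad exponents into linear relations that hold on a whole arithmetic progression. A transcendence theorem of Waldschmidt and Emsalem rules these relations out.

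\section{Isogenous points near a fixed point}\label{sec:local}

In this section we fix a place $v$ and elliptic curves $E$ and $A$ without CM, and we put $\alpha=j(A)$. Implied constants may depend on these data and on $M$. For $k\ge1$ let $\cB_k$ be the set of cyclic subgroups of $E$ of order $M^k$, so that $\#\cB_k\ll M^k$. For $B\in\bigcup_k\cB_k$ put
\[
	j_B=j(E/B),\qquad \lambda(B)=\log\max\{1,|j_B-\alpha|_v^{-1}\}.
\]
The $j_B$ are pairwise distinct because $E$ has no CM. In particular at most one $B$ has $j_B=\alpha$, and we discard it. For $B\in\cB_k$ the degree of $j_B$ is $O(M^k)$. So Liouville's inequality and \eqref{eq:height} give
\begin{equation}\label{eq:liouville}
	\lambda(B)\ll kM^k .
\end{equation}

\begin{prop}\label{prop:local}
	There is a set $\mathcal E$ of positive integers of density zero such that
	\[
		\sum_{B\in\cB_k}\lambda(B)=o(kM^k)\qquad\text{as }k\to\infty\text{ outside }\mathcal E.
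	\]
\end{prop}

This is clear if $\lambda$ is bounded, so we assume that it is not. We need three lemmas.

\begin{lem}\label{lem:binary}
	A positive definite binary quadratic form over $\Z$ represents $M^k$ in $O(k^\omega)$ ways, uniformly in the form. At most $6\cdot3^\omega$ of the representations are primitive.
\end{lem}

\begin{proof}
	We view $\Z^2$ as a proper ideal of an imaginary quadratic order $\mathfrak o$, so that the form is an integer multiple of the normalized norm. This ideal is locally principal. At each prime $p$, a representation therefore corresponds to an element of $\mathfrak o\otimes\Z_p$ whose norm has a prescribed valuation, at most $\ord_p(M^k)$. This determines its valuations above $p$, unless $p$ divides $M$ and splits in $\mathfrak o\otimes\Q$. In that case
	\[
		\mathfrak o\otimes\Z_p=\{(a,b)\in\Z_p^2:\ a\equiv b\bmod p^e\}
	\]
	for some $e\ge0$, and there are $O(k)$ possible pairs $(\ord_pa,\ord_pb)$. For a primitive representation the two valuations are equal or the smaller one is $e$, which leaves at most three pairs. Elements with the same valuations everywhere differ by one of at most six roots of unity.
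\end{proof}

The next lemma makes the approximation problem linear.

\begin{lem}\label{lem:linear}
	There are a lattice $H$ of rank at most $4$ with an integral quadratic form $\deg$, a $\Q_v$--linear map $\theta\colon H\otimes\Q_v\to\C_v$, and vectors $\gamma_B\in H$ for all $B$ with $\lambda(B)$ large enough, such that the following holds.
	\begin{enumerate}
		\item If $B\in\cB_k$, then $\deg\gamma_B=M^k$, the coordinates of $\gamma_B$ in a fixed basis are $O(M^{k/2})$, and $\log|\theta(\gamma_B)|_v=-\lambda(B)+O(k)$.
		\item If $B\ne B'$, then $\gamma_B$ and $\gamma_{B'}$ are linearly independent.
		\item The kernel of $\theta$ has dimension at most $2$. The form $\deg$ is positive definite on $H$ if $v$ is finite, and on $\ker\theta$ if $v$ is infinite.
	\end{enumerate}
\end{lem}

\begin{proof}
	Let $v$ be infinite. Write $E(\C)=\C/\Lambda$ and $A(\C)=\C/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$. Let $H=\Hom(\Lambda,\Z+\tau\Z)$, and let $\deg$ be the determinant in oriented bases. Each $\gamma\in H\otimes\R$ is a map $z\mapsto az+\theta(\gamma)\bar z$. This defines $\theta$ and gives (iii).

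	Since $\alpha\ne0,1728$, the $j$--function is biholomorphic near $\tau$. So if $\lambda(B)$ is large, the lattice $\Lambda_B\supset\Lambda$ of $E/B$ equals $\beta(\Z+\tau_B\Z)$ with $|\tau_B-\tau|\asymp e^{-\lambda(B)}$. Comparing covolumes gives $|\beta|\asymp M^{-k/2}$. Let $\gamma_B$ be the $\R$--linear map sending $\beta$ to $1$ and $\beta\tau_B$ to $\tau$. Then
	\[
		\theta(\gamma_B)=\frac{\tau-\tau_B}{\bar\beta(\bar\tau_B-\tau_B)},
	\]
	and (i) follows. Proportional vectors $\gamma_B$ give homothetic lattices $\Lambda_B=\gamma_B^{-1}(\Z+\tau\Z)$, which proves (ii).

	Now let $v$ be $p$--adic. Suppose first that $|\alpha|_v>1$. If $\lambda(B)>0$, then $A$ and $E/B$ have Tate parameters $q_A$ and $q_B$ of the same absolute value, and $|j_B-\alpha|_v=|\alpha|_v|q_B/q_A-1|_v$. These $q_B$ are rational powers of the Tate parameter of $E$, so they differ from each other by roots of unity. The roots of unity form a closed discrete subset of $\C_v$. Hence $\lambda$ is bounded, contrary to our assumption. Thus $|\alpha|_v\le1$, and all our curves have good reduction over the valuation ring $\cO$ of $\Qb_p$.

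	We use Grothendieck--Messing theory \cite[Chapter V]{Mes}. Let $A_1,A_2$ be elliptic curves over $\cO$. A homomorphism $\gamma\colon A_1\to A_2$ modulo $p^2$ induces a map $H^1_{\rm dR}(A_2/\cO)\to H^1_{\rm dR}(A_1/\cO)$. After choosing bases, the resulting map $\Fil^1H^1_{\rm dR}(A_2)\to H^1_{\rm dR}(A_1)/\Fil^1$ is an element $\theta(\gamma)\in p^2\cO$. It is additive in $\gamma$, and $\gamma$ lifts modulo $a\in p^2\cO$ if and only if $a$ divides $\theta(\gamma)$. The same holds for homomorphisms of the $p$--divisible groups.

	Let $H$ be the group of homomorphisms $E\to A$ modulo $p^2$. It embeds in $\Hom(E_v,A_v)$, so the degree is positive definite. If $H$ has rank greater than $2$, then the reductions are supersingular, and the kernel of $\theta$ on $H\otimes\Z_p$ consists of homomorphisms of formal groups of height $2$ over $\cO$. The endomorphism algebra of such a formal group embeds both in $\C_v$ and in a quaternion algebra over $\Q_p$, so it has dimension at most $2$. This proves (iii).

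	A fine modular curve of level prime to $p$ is finite over the $j$--line, and in characteristic zero it is \'etale over $\alpha$. By the inverse function theorem, if $\lambda(B)$ is large then $E/B\simeq A$ modulo some $a\in p^2\cO$ with $|a|_v\ll|j_B-\alpha|_v$. Let $\iota_B$ be this isomorphism modulo $p^2$. It lifts modulo $a$ and modulo $\theta(\iota_B)$, so
	\[
		|j_B-\alpha|_v\le|\theta(\iota_B)|_v\ll|j_B-\alpha|_v .
	\]
	Let $\gamma_B$ be the composite of $E\to E/B$ and $\iota_B$. Then $\theta(\gamma_B)$ is $\theta(\iota_B)$ times a divisor of $M^k$ in $\cO$, which gives (i). If $\gamma_B$ and $\gamma_{B'}$ are proportional, then a nonzero multiple of $\iota_{B'}^{-1}\iota_B$ lifts to $\cO$. So $\theta(\iota_{B'}^{-1}\iota_B)=0$, and this isomorphism lifts itself. Then $j_B=j_{B'}$, which proves (ii).
\end{proof}

\begin{lem}\label{lem:plane}
	There is a constant $c_1$ with the following property. For $X\ge1$, the $\gamma_B$ with $B\in\cB_k$, $k\le X$ and $\lambda(B)>c_1X$ span a space of dimension at most $2$ on which $\deg$ is positive definite.
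\end{lem}

\begin{proof}
	Each of these vectors is at $v$--adic distance at most $e^{O(X)-c_1X}$ from $\ker\theta$. So a $3\times3$ minor $D$ formed from three of them satisfies $|D|_v\le e^{O(X)-c_1X}$. It is also an integer of size at most $e^{O(X)}$. Hence $D=0$ if $c_1$ is large.

	Positivity needs proof only if $v$ is infinite and the span is a plane. By Cramer's rule, a unit vector of the real plane is a combination of two $\gamma_B$ with coefficients at most $e^{O(X)}$. It is thus within $e^{O(X)-c_1X}$ of $\ker\theta$, and its degree is positive if $c_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
	Let $\mathcal E$ be the set of $k$ for which some $B\in\cB_k$ has $\lambda(B)>k^{-\omega}M^k$. Let $X$ be large, let $k_1<\dots<k_t$ be the elements of $\mathcal E\cap[X,2X]$, and let $B_1,\dots,B_t$ be corresponding subgroups. Suppose $t\ge3$. By Lemma \ref{lem:plane} and Lemma \ref{lem:linear}(ii), the vector $\gamma_{B_1}$ is a rational combination of $\gamma_{B_{t-1}}$ and $\gamma_{B_t}$. The coefficients have height $O(X)$. Applying $\theta$ and using \eqref{eq:liouville}, we find
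	\[
		(2X)^{-\omega}M^{k_{t-1}}-O(X)\le\lambda(B_1)\ll XM^{k_1}.
	\]
	So $k_{t-1}-k_1\ll\log X$ and $t\ll\log X$. Thus $\mathcal E$ has density zero.

	Fix $i\ge1$. For $k>i$ we divide $\cB_k$ into classes of $M^i$ elements according to the subgroup $M^iB$. If $B\ne B'$ are in the same class, then $\Phi_N(j_B,j_{B'})=0$ for some divisor $N>1$ of $M^{2i}$. But $\Phi_N(\alpha,\alpha)\ne0$, because $\alpha$ has no CM. By continuity there is a constant $c(i)$ such that each class has at most one member with $\lambda(B)>c(i)$. Moreover, Lemmas \ref{lem:binary} and \ref{lem:plane} show that only $O(k^\omega)$ members of $\cB_k$ have $\lambda(B)>c_1k$. For $k\notin\mathcal E$ we obtain
	\[
		\sum_{B\in\cB_k}\lambda(B)\le\bigl(c(i)+c_1kM^{-i}\bigr)\#\cB_k+O(M^k).
	\]
	As $i$ is arbitrary, the proposition follows.
\end{proof}

\section{Points on a twisted modular curve}\label{sec:curve}

Let $E,E',C,C',S$ be as in Theorem \ref{thm:red}, and let $A_0/\Q$ be isogenous to $E'$. We fix a Galois number field $K$ over which $E,E',C,C'$ and an isogeny $A_0\to E'$ are defined. Enlarging $S$ only strengthens the theorem. So we assume that $S$ contains the prime divisors of $6M$, the primes below places of bad reduction of the three curves, and at least one prime not dividing $6M$.

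\begin{lem}\label{lem:ss}
	Theorem \ref{thm:red} holds if $E$ and $E'$ are both supersingular at some place $v$ outside $S$.
\end{lem}

\begin{proof}
	Let $p$ be the residue characteristic. Consider the operator $U=\prod_{\ell\mid M}U_\ell^{\ord_\ell M}$ on divisors supported on the supersingular points of $X_0(L)$ modulo $p$. We have to show that $(E'_v,C')$ occurs in $U^n(E_v,C)$ for all large $n$.

	The divisors of degree zero form the character group of the toric part of $J_0(pL)$ at $p$, compatibly with the Hecke correspondences \cite[\S3]{Rib}. The eigenvalues of $U_\ell$ on cusp forms of weight $2$ and level $pL$ have modulus $1$ or $\sqrt\ell$. So the eigenvalues of $U$ in degree zero have modulus at most $\sqrt M$. The divisor $\sum_y y/\#\Aut(y)$, summed over all supersingular points, is an eigenvector with eigenvalue $M$. Hence $M^{-n}U^n(E_v,C)$ converges to a positive multiple of it.
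\end{proof}

Until Theorem \ref{thm:red} is proved we assume that it fails for all $n$ in an infinite set $\cN$. By the lemma,
\begin{equation}\label{eq:noss}
	E\text{ and }E'\text{ have no common supersingular place outside }S.
\end{equation}
Since $A_0$ has infinitely many supersingular primes \cite{Elk}, it follows that $E$ and $E'$ are not isogenous.

Let $R$ be the ring of $S$--integers of $K$. For an integer $b\ge1$ put
\[
	m=\prod_{p\in S,\ p\nmid M}p^b .
\]
Let $Y$ be the moduli scheme over $R$ of triples $(A,C_A,\phi)$, where $A$ is an elliptic curve, $C_A\subset A$ has order $L$, and $\phi\colon E[m]\to A[m]$ is an isomorphism. It is a smooth affine curve. The Weil pairings define $\det\phi\in(\Z/m\Z)^\times$. The determinant labels the components of $Y$, and these have geometrically irreducible fibres. We refer to \cite{KM} for these facts.

Let $U$ be the correspondence sending $(A,C_A,\phi)$ to the sum of its quotients by the subgroups $B$ of order $M$ with $B\cap C_A=0$. Both of its projections to $Y$ are finite \'etale of degree $M$. The power $U^k$ has the same description with $M^k$ in place of $M$, and the subgroups that occur are cyclic. We let $U$ act on divisors, and on rational functions by pullback and norm, so that $\dv(Uf)=U\dv f$.

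Again $U=\prod_{\ell\mid M}U_\ell^{\ord_\ell M}$. Here $U_\ell=w_\ell I_\ell$, where $I_\ell$ replaces $C_A[\ell]$ by each of the other $\ell$ subgroups of order $\ell$, and $w_\ell$ is the Atkin--Lehner automorphism of $Y$. We have $(I_\ell+1)^2=(\ell+1)(I_\ell+1)$, and therefore
\begin{equation}\label{eq:inverse}
	U_\ell^{-1}=\ell^{-1}(I_\ell+1-\ell)\,w_\ell^{-1}.
\end{equation}
We put
\[
	x=(E,C,\mathrm{id})\in Y(R),\qquad D_k=U^kx .
\]
The effective divisor $D_k$ has degree $M^k$ and lies on the component of determinant $M^k$.

\begin{lem}\label{lem:principal}
	There are a monic $Q\in\Z[T]$ with $Q(0)\ne0$, an integer $\kappa\ge1$ and a rational function $f$ such that $\dv f=\kappa Q(U)x$ on the $R$--scheme $Y$.
\end{lem}

\begin{proof}
	Let $J$ be the product of the Jacobians of the compactified components of $Y_{\Qb}$, and let $Q$ be the characteristic polynomial of $U$ on $J$. By \eqref{eq:inverse} we have $Q(0)\ne0$. Each component has a cusp, so $\Pic(Y_{\Qb})$ is a quotient of $J(\Qb)$ and is killed by $Q(U)$. Taking a norm, we see that a multiple of $Q(U)x$ is principal on $Y_K$. On each component of $Y$ the vertical divisors come from $R$, and the class group of $R$ is finite.
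\end{proof}

We fix such $Q$, $\kappa$ and $f$ for each $m$, and we write $r=\deg Q$.

Next we attach points of $Y$ to $E'$. Let $a\ge1$. Consider a pair $(B',\phi')$, where $B'\supset C'$ is a cyclic subgroup of $E'$ of order $M^aL$ and $\phi'\colon E[m]\to E'[m]$ is an isomorphism. Put $A=E'/B'[M^a]$, and let $\chi\colon A\to E'$ be the dual of the quotient map. We define
\[
	z=\bigl(A,\ B'/B'[M^a],\ \chi^{-1}\phi'\bigr)\in Y(R_F).
\]
Here $F\supset K$ is the field of definition of the pair and $R_F$ is its ring of $S$--integers. Let $\Omega$ be the set of embeddings $F\to\Qb$, and let $d=\#\Omega$.

As $E$ and $E'$ are not isogenous, the pullback $\fd_k=z^*D_k$ is a nonzero ideal of $R_F$ for every $k\ge0$. A prime divides $\fd_k$ precisely when $z$ lies on $D_k$ modulo that prime. For $\sigma\in\Omega$ and $v$ outside $S$ we write $\fp(\sigma,v)=\{u\in R_F:|\sigma u|_v<1\}$. Finally we put
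\[
	s=6\cdot3^\omega[K:\Q],\qquad\varepsilon=\frac1{6s}.
\]
These two numbers do not depend on $a$, $b$ or $z$.

\begin{lem}\label{lem:support}
	Let $k\ge1$. If $k+a\in\cN$, then $\fd_k=R_F$. In any case, for each $v$ outside $S$ there are at most $s$ embeddings $\sigma\in\Omega$ such that $\fp(\sigma,v)$ divides $\fd_k$.
\end{lem}

\begin{proof}
	Suppose that $z$ lies on $D_k$ modulo $v$. Then there is an isogeny $\psi_1\colon E_v\to A_v$ of degree $M^k$ that maps the level structures of $x$ to those of $z$. The isogeny $\psi=\chi\psi_1$ has degree $M^{k+a}$, and $\psi(C)=M^aB'=C'$. This proves the first claim.

	The isogeny $\psi$ determines the pair. Indeed $\phi'=\psi|_{E[m]}$, and $B'$ is the subgroup of order $M^aL$ of the cyclic group $\ker\hat\psi$. Now fix $\sigma|_K$ and apply this to the conjugates of the pair. The embeddings $\sigma$ in question give distinct primitive elements of degree $M^{k+a}$ in $\Hom((\sigma E)_v,(\sigma E')_v)$. If there is one, then both reductions are ordinary by \eqref{eq:noss}, so this group has rank $2$. Lemma \ref{lem:binary} gives the bound.
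\end{proof}

We now choose $z$ so that the primes in $S$ have few extensions to $F$. This is the purpose of the level structures.

\begin{lem}\label{lem:choice}
	We can choose $b$, $a$ and $(B',\phi')$ such that
	\begin{enumerate}
		\item $M^n\equiv\det\phi'\bmod m$ for infinitely many $n\in\cN$;
		\item $r\le\varepsilon d$, and $F$ has at most $\varepsilon d$ primes above $S$;
		\item there are complex conjugations $c,c'\in\Gal(\Qb/\Q)$ such that $cc'$ has at most $\varepsilon d$ orbits on $\Omega$.
	\end{enumerate}
\end{lem}

\begin{proof}
	Call $g\in\Gal(\Qb/\Q)$ \emph{non-scalar at $p$} if no positive power of $g$ is a scalar on the Tate module $T_pA_0$. The Hodge--Tate weights of this module are $0$ and $1$. So a decomposition group at $p$ has infinite image in $\PGL_2(\Z_p)$. The latter group has a torsion-free open subgroup, so the decomposition group contains an element $g_p$ that is non-scalar at $p$. Next fix a prime $\ell\mid M$ and a complex conjugation $c$. It has eigenvalues $1$ and $-1$ on $T_\ell A_0$. By Serre's open image theorem \cite{Ser}, some Galois element $g$ is upper triangular, unipotent and non-trivial in an eigenbasis of $c$. Put $c'=gcg^{-1}$. Then $cc'$ is unipotent and non-trivial on $T_\ell A_0$, hence non-scalar at $\ell$.

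	Given $b$, choose $\delta$ with $M^n\equiv\delta\bmod m$ for infinitely many $n\in\cN$. Let $\cZ$ be the set of triples $(\sigma_0,B',\phi')$, where $\sigma_0\in\Gal(K/\Q)$ and $(B',\phi')$ is a pair of determinant $\delta$ for the $\sigma_0$--conjugates of $E,E',C'$. The group $\Gal(\Qb/\Q)$ acts on $\cZ$. Every orbit contains a triple with $\sigma_0=\mathrm{id}$ and is isomorphic to the set $\Omega$ of the corresponding pair.

	Write $o(g)$ for the number of orbits of $g$ on $\cZ$ divided by $\#\cZ$. Let $g$ be non-scalar at $p\in S$. We claim that if $p\nmid M$, then $o(g)\to0$ as $b\to\infty$, uniformly in $a$; and if $p\mid M$, then $o(g)\to0$ as $a\to\infty$. We may replace $g$ by a power that fixes $K$. It then suffices to show, for each fixed $i\ge1$, that the proportion of triples fixed by $g^i$ tends to zero. Now $g^i$ acts on $T_p(\sigma_0E')$ by a non-scalar matrix.

	If $p\nmid M$, there are $\gg p^{3b}$ possibilities for the $p$--part of $\phi'$. Those fixed by $g^i$ lie in one coset of the centralizer of this matrix modulo $p^b$, which has $O(p^{2b})$ elements. If $p\mid M$, put $t=\ord_p(M^aL)$. There are $p^{t-1}$ possibilities for the $p$--part of $B'$. Those fixed by $g^i$ are zeros in $\mathbb P^1(\Z/p^t\Z)$ of a fixed nonzero binary quadratic form, and there are $O(p^{t/2})$ such zeros. In both cases all possibilities occur equally often in $\cZ$. This proves the claim.

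	We first choose $b$ large, which fixes $r$, and then $a$ large. In this way we achieve
	\[
		\sum_{p\in S}o(g_p)+(r+1)\,o(cc')\le\varepsilon .
	\]
	By averaging, the same inequality holds with $\cZ$ replaced by one of its Galois orbits $\Omega$. The primes of $F$ above $p$ correspond to the orbits of the decomposition group on $\Omega$, and $cc'$ has at least one orbit. So (ii) and (iii) follow.
\end{proof}

We keep this choice from now on. Put $\delta_z=M^{-a}\det\phi'$, the determinant of $z$. Comparing two bounds for the height gives the following.

\begin{prop}\label{prop:primes}
	Let $\cP$ be an infinite arithmetic progression of positive integers $k$ with $M^k\equiv\delta_z\bmod m$. Then infinitely many primes of $R_F$ divide some $\fd_k$ with $k\in\cP$.
\end{prop}

\begin{proof}
	Suppose that all such primes lie above a finite set $S'\supset S$. The divisors $D_k$ with $k\in\cP$ lie on the component of $z$. On its compactification choose a non-constant function $g$ over $F$ whose only pole is $z$. Enlarge $S'$ so that $g$ has no vertical poles outside $S'$. Then $g(y)$ is an $S'$--integer for every $k\in\cP$ and every $\Qb$--point $y$ of $D_k$.

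	Since $D_k$ is defined over $F$, there is a finite set $\Sigma$ of places, independent of $k$, such that
	\[
		\sum_{y\in D_k}h(g(y))\ll\sum_{v\in\Sigma}\ \sum_{y\in D_k}\log\max\{1,|g(y)|_v\}.
	\]
	The function $g$ is integral over $F[1/(j-j(z))]$. So each term on the right is
	\[
		\ll1+\log\max\{1,|j(y)-j(z)|_v^{-1}\}.
	\]
	By Proposition \ref{prop:local} with $\alpha=j(z)$, the sum is $o(kM^k)$ along an infinite subset of $\cP$. On the other hand $h(j(y))\ll h(g(y))+1$, since $g$ is not constant. By \eqref{eq:height} the sum is therefore $\gg kM^k$ for large $k$, a contradiction.
\end{proof}

For $G\in\Z[T]$ let $\quo(G)\in\Z[T]$ be the quotient in the division of $G$ by $Q$. This is additive in $G$. The group of rational functions that are nonzero on every component of $Y$ is a multiplicative $\Z[U]$--module. We define
\[
	f_k=\quo(T^k)(U)\,f,\qquad u_k=f_k(z)\in F^\times .
\]
By Lemma \ref{lem:principal}, $\dv f_k-\kappa D_k$ is an integral combination of $D_0,\dots,D_{r-1}$. So there are integers $c_{i,k}$ with
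\begin{equation}\label{eq:ideal}
	u_kR_F=\fd_k^{\kappa}\prod_{i=0}^{r-1}\fd_i^{c_{i,k}} .
\end{equation}
Let $\Gamma$ be the group of $u\in F^\times$ such that $uR_F$ lies in the group generated by $\fd_0,\dots,\fd_{r-1}$. It contains the unit group $\cO_F^\times$. Lemmas \ref{lem:support} and \ref{lem:choice} give
\begin{equation}\label{eq:gamma}
	\operatorname{rank}(\Gamma/\cO_F^\times)\le2\varepsilon d,\qquad\text{and}\qquad u_k\in\Gamma\ \text{ if }k\ge1\text{ and }k+a\in\cN .
\end{equation}

\section{Interpolation at a supersingular prime}\label{sec:interpolation}

By \cite{Elk} we can choose a supersingular prime $q$ of $A_0$ with $q\notin S$ and $q\nmid Q(0)$. At every place above $q$ the curve $E'$ is supersingular, so $E$ is ordinary there by \eqref{eq:noss}. Hence the ideals $\fd_k$, the numbers $u_k$ and the elements of $\Gamma$ are prime to $q$. We fix an embedding $\Qb\to\C_q$. For $u\in F^\times$ prime to $q$ we put
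\[
	\Log u=(\log\sigma u)_{\sigma\in\Omega}\in\C_q^\Omega,
\]
where $\log$ is the $q$--adic logarithm.

\begin{prop}\label{prop:analytic}
	For every sufficiently divisible integer $e\ge1$ and every $k_0\ge0$, the map $n\mapsto\Log u_{k_0+en}$ extends to a locally analytic function $\Z_q\to\C_q^\Omega$.
\end{prop}

\begin{proof}
	We treat one coordinate $\sigma$ at a time. By means of $\sigma$ we regard $Y$, $f$ and $z$ as defined over the valuation ring $\cO$ of a finite extension of $\Q_q$, with uniformizer $\varpi$. We choose $\cO$ so large that all supersingular points of $Y$ and of the correspondences $U_\ell$ and $I_\ell$ are rational over its residue field. Put
	\[
		\cR=\prod_y\cR_y ,
	\]
	where $y$ runs over the finitely many supersingular points of the special fibre and $\cR_y\simeq\cO[[X]]$ is the completed local ring of $Y$ at $y$. Let $\fn\subset\cR$ be the product of the maximal ideals.

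	The correspondence $U$ preserves the supersingular locus, so it acts additively on $\cR$ by pullback and trace. As $U$ is \'etale, this operator is a sum of $\cO$--algebra isomorphisms $\cR_y\to\cR_{y'}$. In particular it preserves every $\fn^i$. By \eqref{eq:inverse} it has an inverse with the same property. So $U$ acts bijectively on $\gr\cR=\bigoplus_i\fn^i/\fn^{i+1}$.

	Each $\gr\cR_y$ is a polynomial ring in two variables over a finite field. There are only finitely many graded isomorphisms between these rings. Extend them by zero to additive endomorphisms of $\gr\cR$. Their $\mathbb F_q$--span is finite and closed under composition, and it contains $U$. So $U$ has finite order on $\gr\cR$. Also $T$ is a unit in the finite ring $\Z[T]/(q,Q)$. Thus for every sufficiently divisible $e$ the polynomial $\Delta=T^e-1$ satisfies
	\begin{equation}\label{eq:delta}
		\Delta(U)\,\fn^i\subset\fn^{i+1}\ \text{ for all }i\ge0,\qquad\text{and}\qquad\Delta\in(q,Q).
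	\end{equation}

	The $n$--th Mahler coefficient of our map is
	\[
		\mu_n=\sum_{l=0}^n(-1)^{n-l}\binom nl\log u_{k_0+el}=\log\bigl((G(U)f)(z)\bigr),\qquad G=\quo(T^{k_0}\Delta^n).
	\]
	Put $i=\lfloor n/2\rfloor$. By \eqref{eq:delta} we can write $\Delta^i=q^iG_1+QG_2$ with $G_1,G_2\in\Z[T]$. Then
	\[
		G=q^i\quo(T^{k_0}\Delta^{n-i}G_1)+T^{k_0}\Delta^{n-i}G_2 .
	\]
	Since $q\in\fn$, it follows from \eqref{eq:delta} that $G(U)\,\fn^l\subset\fn^{l+i}$ for all $l$.

	The divisor of $f$ is supported on the $D_k$, whose reductions are ordinary. So $f$ is a unit of $\cR$, and $f^t=1-g$ for some $t\ge1$ and $g\in\fn$. The logarithm turns the multiplicative action of $U$ into the additive one. Therefore
	\[
		t\mu_n=-\sum_{l\ge1}\frac{(G(U)g^l)(z)}{l},
	\]
	where $G(U)$ now acts additively. The point $z$ has supersingular reduction, so evaluation at $z$ maps $\fn^{l+i}$ into $\varpi^{l+i}\cO$. As $|\varpi^l/l|$ is bounded, we obtain $|\mu_n|\ll|\varpi|^{n/2}$. By Amice's theorem \cite{Ami}, a Mahler series whose coefficients decay exponentially is locally analytic on $\Z_q$.
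\end{proof}

\section{Finiteness}\label{sec:finite}

Let $\mathcal L\subset\C_q$ be the $\Q$--vector space of logarithms of algebraic numbers of $q$--adic absolute value $1$. We use the following theorem, which Emsalem \cite{Ems} derived from Waldschmidt's transcendence theorem \cite{Wal}.

\begin{theorem}[Waldschmidt, Emsalem]\label{thm:WE}
	If $\mathcal V$ is a $\C_q$--subspace of $\C_q^t$ with $\mathcal V\cap\Q^t=0$, then $\mathcal V\cap\mathcal L^t$ has finite dimension over $\Q$.
\end{theorem}

Let $\cW\subset\C_q^\Omega$ be the $\C_q$--span of $\Log\Gamma$. The group $\Gal(\Qb/\Q)$ acts on $\Q^\Omega$ by permuting the coordinates. We give a lower and an upper bound for the Galois-stable rational subspaces of $\cW$.

\begin{lem}\label{lem:lower}
	There is a Galois-stable subspace $V\subset\Q^\Omega$ with $V\subset\cW$ and $\dim V\ge d/s$.
\end{lem}

\begin{proof}
	Take $e$ as in Proposition \ref{prop:analytic} with $M^e\equiv1\bmod m$. By Lemma \ref{lem:choice}(i) and \eqref{eq:gamma} there is $k_0\ge1$ with $M^{k_0}\equiv\delta_z\bmod m$ such that $\Log u_{k_0+en}\in\cW$ for infinitely many $n$. So the induced locally analytic function $\Z_q\to\C_q^\Omega/\cW$ has infinitely many zeros. They accumulate at some point, and the function vanishes on a neighbourhood of that point. We obtain an infinite arithmetic progression $\cP\subset k_0+e\Z$ of positive integers with
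	\[
		\Log u_k\in\cW\qquad\text{for all }k\in\cP.
	\]

	Put $W_0=\cW\cap\Q^\Omega$, and let $\eta_1,\dots,\eta_t\in\Z^\Omega$ be a basis of its orthogonal complement. They define a surjection $\eta\colon\C_q^\Omega\to\C_q^t$ over $\Q$ whose kernel lies in $\cW$. Hence $\eta(\cW)\cap\Q^t=0$. By Theorem \ref{thm:WE} the logarithms of the numbers
	\[
		\prod_{\sigma\in\Omega}(\sigma u_k)^{\eta_i(\sigma)},\qquad k\in\cP,\quad 1\le i\le t,
	\]
	span a $\Q$--vector space of finite dimension. These numbers have $q$--adic absolute value $1$, and on such numbers the kernel of $\log$ consists of the roots of unity. So they generate a group of finite rank, and they are all $S'$--units for one finite set $S'\supset S$. We enlarge $S'$ so that the primes dividing $\fd_0,\dots,\fd_{r-1}$ lie above it.

	By Proposition \ref{prop:primes} there are $k\in\cP$ and $p\notin S'$ such that a prime above $p$ divides $\fd_k$. For each $p$--adic place $v$ consider the vector of valuations
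	\[
		\nu_v=\Bigl(-\frac{\log|\sigma u_k|_v}{\log p}\Bigr)_{\sigma\in\Omega}\in\Q^\Omega .
	\]
	It is orthogonal to every $\eta_i$, so it lies in $W_0$. The Galois group permutes the $\nu_v$, so their span $V$ is Galois-stable. By \eqref{eq:ideal} the support of $\nu_v$ is the set of $\sigma$ for which $\fp(\sigma,v)$ divides $\fd_k$. It is not empty, and it has at most $s$ elements by Lemma \ref{lem:support}. The supports cover $\Omega$, because the action on $\Omega$ is transitive. The same is then true for the supports of a basis of $V$ chosen among the $\nu_v$. Thus $s\dim V\ge d$.
\end{proof}

\begin{lem}\label{lem:upper}
	Every Galois-stable subspace $V\subset\Q^\Omega$ with $V\subset\cW$ has $\dim V\le5\varepsilon d$.
\end{lem}

\begin{proof}
	Let $\pi=(\pi_{\sigma\tau})$ be an integer matrix that is a nonzero multiple of the orthogonal projection onto $V$. It commutes with the Galois action. So for $u\in\cO_F^\times$ there is a unit $u^\pi\in\cO_F^\times$ with
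	\[
		\sigma(u^\pi)=\prod_{\tau\in\Omega}(\tau u)^{\pi_{\sigma\tau}}\qquad\text{for all }\sigma\in\Omega .
	\]
	We have $\Log u^\pi=\pi\Log u$. Let $v$ be the infinite place belonging to the complex conjugation $c$ of Lemma \ref{lem:choice}. The real vectors $(\log|\sigma u^\pi|_v)_\sigma$ lie in $V\otimes\R$ and are fixed by $c$. They form a discrete group, and they determine $u^\pi$ up to roots of unity. So the $u^\pi$ form a group of rank at most $\dim V^c$, where $V^c$ is the subspace fixed by $c$.

	Since $V\subset\cW$, the space $V\otimes\C_q=\pi\cW$ is spanned by $\pi\Log\Gamma$. With \eqref{eq:gamma} we find
	\[
		\dim V\le\dim V^c+2\varepsilon d .
	\]
	The same holds for $c'$. So $V^c\cap V^{c'}$ has codimension at most $4\varepsilon d$ in $V$. Its elements are constant on the orbits of $cc'$, so its dimension is at most $\varepsilon d$ by Lemma \ref{lem:choice}(iii).
\end{proof}

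\begin{proof}[Proof of Theorem \ref{thm:red}]
	We have $d/s=6\varepsilon d$, so Lemmas \ref{lem:lower} and \ref{lem:upper} contradict each other. Hence the infinite set $\cN$ does not exist.
\end{proof}

It remains to pass from reductions to individual $j$--invariants.

\begin{proof}[Proof of Theorem \ref{thm:units}]
	Replacing $j_0$ by each of the finitely many invariants $N_0$--isogenous to it, we may assume that $N_0=1$. We may also assume that $S$ contains the prime divisors of $M$. Let $E_0$ and $A$ be elliptic curves with invariants $j_0$ and $\alpha$, defined over a number field $K_0$. By \cite{Ser} there is $t\ge1$ such that the image of $\Gal(\Qb/K_0)$ in $\prod_{\ell\mid M}\GL(T_\ell E_0)$ contains the kernel of reduction modulo $M^t$. For $k>t$ this kernel acts transitively on the cyclic subgroups $B\subset E_0$ of order $M^k$ that contain a given cyclic subgroup $B_0$ of order $M^t$.

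	Suppose that the theorem fails. Then there is one $B_0$ such that, for infinitely many $k$, the number $j(E_0/B)-\alpha$ is an $S$--unit for one of these $B$, and hence for all of them. Put $E_1=E_0/B_0$, and let $C_1\subset E_1$ be the image of $E_0[L]$. It has order $L$. The groups $B/B_0$ are exactly the subgroups of $E_1$ of order $M^{k-t}$ that meet $C_1$ trivially.

	We claim that for every large $k$ there are a place $v$ outside $S$ and an isogeny $(E_1)_v\to A_v$ of degree $M^{k-t}$ that is injective on $C_1$. If $A$ is isogenous to a curve over $\Q$, this is Theorem \ref{thm:red} with $(E,C)=(E_1,C_1)$ and $E'=A$. Otherwise $E_1$ is isogenous to a curve over $\Q$. We then apply Theorem \ref{thm:red} with $E=A$, $E'=E_1$, and a complement $C'$ of $C_1$ in $E_1[L]$. The dual of the resulting isogeny is cyclic and kills $C'$, so it is injective on $C_1$.

	The kernel of the isogeny in the claim has order prime to the residue characteristic. So it is the reduction of one of the groups $B/B_0$. For this $B$ we have $|j(E_0/B)-\alpha|_v<1$, a contradiction.
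\end{proof}

\end{document}
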